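\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\uM}{\bar{M}}
\newcommand{\dt}{\Delta t}
\newcommand{\Uad}{U_{\text{ad}}}
\newcommand{\Ht}[1]{{\normalfont(H$_2^{#1}$)}}
\newcommand{\Hy}[1]{{\normalfont(H$_{#1}$)}}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp Rates for Relaxation Methods]{Sharp Rates for Relaxation Methods in Mixed-Integer Optimal Control of Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

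\begin{abstract}
We study the error made when a relaxed control of a semilinear evolution equation is rounded to an integer control on a time grid. Hante and Sager proved first order convergence of state and cost when the right-hand side, transported by the semigroup, has a bounded time derivative. If it is only H\"older continuous of order $\vartheta$, sum-up rounding converges in general only with order $\vartheta$. We give a randomized rounding that uses no information on the equation. For relaxed controls that are constant on the grid cells or have finite quadratic variation, its error has order $\min\{1,\vartheta+1-1/p\}$ uniformly in time, where $p$ is the martingale type of the state space. In a Hilbert space, half a derivative thus suffices for first order, and order $1/2$ needs no regularity. For smooth data the expected cost of rounding has order $1+\vartheta$, and order $\min\{2,1+2\vartheta\}$ if the switching acts additively. No choice of switching times improves any of these exponents. In Hilbert spaces we also find the optimal dependence of the cost estimate on the number of modes.
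\end{abstract}

\maketitle

\section{Introduction and Problem Formulation}

Valves, pumps and switchable actuators make many distributed processes depend on a control with only finitely many values. Optimizing such a control directly leads to very large integer programs. A common alternative is to replace the choice of one mode by a convex combination of modes, to solve the relaxed problem, and to round the weights on a time grid. The mesh size $\dt$ determines how often the rounded control switches, so it matters how fast the rounding error decays with $\dt$.

For ordinary differential equations, Sager, Bock and Diehl \cite{SBD} proved that sum-up rounding has an error $O(\dt)$. Hante and Sager \cite{HS} extended this to semilinear evolution equations. Their main theorem assumes that the right-hand side along the relaxed solution, transported by the semigroup, has a piecewise bounded time derivative. For an unbounded generator this is a serious restriction. Hyperbolic systems are treated in \cite{Hante}. Manns and Kirches \cite{MK} removed the differentiability assumption and obtained convergence without a rate. Rates for two further problem classes are given in \cite{KMU}. In a related model, Soltanalian \cite{Sol} obtains order one for time dependence of bounded variation and order $\vartheta$ for $\vartheta$-H\"older dependence. The dependence on the number of modes is improved in \cite{KLM,ZRS}, see also \cite{Tij}. These results rest on a bound for the integrated difference of the relaxed and the rounded control. Such a bound alone cannot give more than order $\vartheta$ for $\vartheta$-H\"older data, because a regular switching pattern can resonate with the equation (Section~\ref{sec:periodic}).

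We pass this barrier with a rounding that keeps the integrated difference small and also makes the error a martingale. It gains half an order in Hilbert spaces, and it gives up to second order for smooth costs. We prove matching lower bounds for all controls with a given number of switches. The price is that the method is randomized and the improved estimates hold in expectation.

Several ingredients are borrowed. The elementary rounding step is the pivotal method of Deville and Till\'e \cite{DT}, also known as dependent rounding \cite{Sri}. The gain of half an order is familiar from stratified quadrature \cite{Haber,KW}. That unbiased rounding changes a smooth cost only to second order is used, for example, in \cite{Bon}. We also use a bisection argument of M\'oricz \cite{Mor} and the sub-isotropic updates of Bansal and Garg \cite{BG,Ban}.

As in \cite{HS}, the problem is to minimize
\begin{equation}\label{eq:cost}
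J=\phi(z(t_f))+\int_0^{t_f}\psi(z(t),u(t))\,dt
\end{equation}
over controls $u\in L^1(0,t_f;U)$ with values in $\Uad\subset U$ and measurable $v$ with values in $\{v^1,\ldots,v^N\}$, $N\geq2$, where $z$ is the mild solution of
\begin{equation}\label{eq:sys}
\dot z(t)=Az(t)+f(t,z(t),u(t),v(t)),\qquad z(0)=z_0.
\end{equation}
Here $X$ and $U$ are real Banach spaces, $A$ generates a strongly continuous semigroup $\{T(t)\}_{t\ge0}$ on $X$, and $f$ is strongly measurable in $t$. We put $\uM=\sup_{t\le t_f}\|T(t)\|$ and $(T*g)(t)=\int_0^tT(t-s)g(s)\,ds$. We use the $\ell^1$-norm $|\cdot|$ on $\RR^N$, write $e_i$ for the unit vectors, and set $0^0=1$. For a random variable $Y$, $\|Y\|_q=(\EE\|Y\|^q)^{1/q}$.

The space $X$ has \emph{martingale type} $p\in[1,2]$ if there is a constant $c_X$ such that all finite $X$-valued martingale difference sequences satisfy
\begin{equation}\label{eq:type}
\Bigl\|\sum_\nu d_\nu\Bigr\|_{2p}\le c_X\Bigl\|\Bigl(\sum_\nu\|d_\nu\|^p\Bigr)^{1/p}\Bigr\|_{2p}.
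\end{equation}
This is equivalent to the usual definition with $p$-th moments, see \cite{Pis} and \cite[Section~3.5]{HNVW}. Every Banach space has martingale type $1$, Hilbert spaces have martingale type $2$, and $L^q$ has martingale type $\min\{q,2\}$ for $1\le q<\infty$.

Section~\ref{sec:relax} contains the rounding method and the error estimates. Section~\ref{sec:comb} treats limits on the number of switches and proves the lower bounds. Section~\ref{sec:ex} gives two examples, and Section~\ref{sec:final} lists what remains open.

\section{Relaxation Method}\label{sec:relax}

A \emph{relaxed control} is a pair $[\omega,\alpha]$, where $\omega$ is admissible for $u$ and $\alpha\colon[0,t_f]\to[0,1]^N$ is measurable with $\sum_i\alpha_i=1$. Its state is the mild solution of
\begin{equation}\label{eq:rel}
\dot y(t)=Ay(t)+\sum_{i=1}^N\alpha_i(t)f(t,y(t),\omega(t),v^i),\qquad y(0)=z_0,
\end{equation}
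and $J(\omega,\alpha)$ denotes its cost. We call $\alpha$ \emph{binary} if its values are unit vectors. Binary controls correspond to the controls $v$ in \eqref{eq:sys}.

Let $0=t_0<\dots<t_n=t_f$ be any grid, with cells $I_j=[t_{j-1},t_j)$ and $\dt=\max_j|I_j|$. Put $\chi_j=1_{I_j}/|I_j|$, and let $\bar\alpha$ be the cellwise average of $\alpha$. It is convenient to set $\chi_{n+1}=0$ and $t_{n+1}=t_f$. We round $\alpha$ as follows.

\begin{algorithm}\label{alg}\normalfont\mbox{}
\begin{enumerate}
\item[1:] Set $x_{i,j}=\int_{I_j}\alpha_i\,dt$.
\item[2:] For each pair of modes $a<b$ in turn, perform the following \emph{sweep}. Call cell $j$ \emph{open} while $x_{a,j}x_{b,j}>0$. Put an open cell into the class $\eta\in\{\dt,\dt/2,\dt/4,\ldots\}$ for which $\eta/2<x_{a,j}+x_{b,j}\le\eta$. Treat the classes one after another, repeating steps 3 and 4 (an \emph{exchange}) as long as the class contains an open cell.
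\item[3:] Let $k<j$ be the first two open cells of the class, and set $\delta^+=\min\{x_{b,k},x_{a,j}\}$, $\delta^-=\min\{x_{a,k},x_{b,j}\}$. If $k$ is the only one, set $j=n+1$, $\delta^+=x_{b,k}$, $\delta^-=x_{a,k}$.
\item[4:] Draw $\delta=\delta^+$ with probability $\delta^-/(\delta^++\delta^-)$, and $\delta=-\delta^-$ otherwise. Add $\delta$ to $x_{a,k}$ and subtract it from $x_{b,k}$. If $j\le n$, subtract $\delta$ from $x_{a,j}$ and add it to $x_{b,j}$.
\item[5:] After the last sweep, return $\beta_i=\sum_jx_{i,j}\chi_j$.
\end{enumerate}
\end{algorithm}

An exchange keeps all entries nonnegative, preserves the sums $\sum_ix_{i,j}=|I_j|$, and closes at least one cell. Zero entries stay zero. Hence there are at most $n\binom N2$ exchanges, and $\beta$ is binary. Given the past, each $\delta$ has mean zero.

Fix a relaxed control $[\omega^*,\alpha^*]$ with state $y^*$. It may be optimal, but we do not need this. Put
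\[
g_i(t)=f(t,y^*(t),\omega^*(t),v^i),\qquad g_{ab}=g_a-g_b,
\]
and consider the following hypotheses, where $\vartheta\in[0,1]$.
\begin{itemize}
\item[\Hy1] The functions $\phi$, $\psi$ and $f(t,\cdot,\cdot,v^i)$ are Lipschitz continuous with constant $L$.
\item[\Ht\vartheta] There are a constant $C$ and a nondecreasing $F\colon[0,t_f]\to[0,1]$ such that every $g=g_{ab}$ satisfies
\begin{equation}\label{eq:H2}
\|T(t-s')g(s')-T(t-s)g(s)\|\le C\,(F(s')-F(s))^\vartheta,\quad 0\le s\le s'\le t\le t_f.
\end{equation}
\item[\Hy3] $\|g_i(t)\|\le M$ for all $i$ and $t$.
\end{itemize}
Hypotheses \Hy1 and \Hy3 are those of \cite{HS}. Hypothesis \Ht\vartheta{} asks for H\"older continuity after a change of time, and it allows jumps. It becomes weaker as $\vartheta$ decreases, and \Ht0 follows from \Hy3. The differentiability hypothesis of \cite{HS} implies \Ht1, see Remark~\ref{rem:HS}.

A control on the grid cannot follow oscillations of $\alpha^*$ inside a cell. We measure this effect, which has nothing to do with integrality, by
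\[
\Theta=\sum_{j=1}^n\theta_j\bigl(\dt+(F(t_j)-F(t_{j-1}))^\vartheta\bigr),\qquad\theta_j=\int_{I_j}|\alpha^*-\bar\alpha^*|\,dt.
\]
Thus $\Theta=0$ if $\alpha^*$ is constant on the cells, as it is in a direct discretization of the relaxed problem. Suppose more generally that $|\alpha^*(s')-\alpha^*(s)|\le(H(s')-H(s))^\rho$ for $s\le s'$, with $H$ nondecreasing and $\rho\in(0,1]$. This means that $\alpha^*$ has finite $1/\rho$-variation. Then $\theta_j\le|I_j|(H(t_j)-H(t_{j-1}))^\rho$, and always $\theta_j\le2|I_j|$. H\"older's inequality gives
\begin{equation}\label{eq:Theta}
\Theta=O(\dt^{\min\{1,\vartheta+\rho\}}),\qquad\text{and}\qquad\Theta=O(\dt^\vartheta)\ \text{ for every }\alpha^*.
\end{equation}
If $\alpha^*$ has bounded variation and $F$ is Lipschitz continuous, then $\Theta=O(\dt^{1+\vartheta})$.

Our main result is the following. It allows us to round an approximation $[\omega,\alpha]$ of $[\omega^*,\alpha^*]$.

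\begin{theorem}\label{thm:main}
Assume \Hy1, \Ht\vartheta{} and \Hy3, let $X$ have martingale type $p$, and put
\[
\gamma=\min\{1,\ \vartheta+1-1/p\}.
\]
Let $[\omega,\alpha]$ be a relaxed control and $\sigma=\|\omega-\omega^*\|_{L^1}+\|\alpha-\alpha^*\|_{L^1}$. Let $\beta$ be obtained from $\alpha$ by Algorithm~\ref{alg}, and let $z$ be the state of $[\omega,\beta]$. Then
\begin{multline}\label{eq:main}
\EE\sup_{t\in[0,t_f]}\|z(t)-y^*(t)\|+\EE|J(\omega,\beta)-J(\omega^*,\alpha^*)|\\
\le c\,(1+M+C)\,(N^2\dt^\gamma+\Theta+\sigma),
\end{multline}
where $c$ depends only on $t_f$, $\uM$, $L$, $p$ and $c_X$. With $\vartheta$ in place of $\gamma$, the estimate holds for every outcome, without expectations.
\end{theorem}

For smooth data the cost converges faster than the state, in every Banach space. We write $f_{ab}(t,y)=f(t,y,\omega^*(t),v^a)-f(t,y,\omega^*(t),v^b)$.

\begin{theorem}\label{thm:smooth}
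Assume \Hy1, \Ht\vartheta{} and \Hy3. Let $\phi$, $\psi(\cdot,\omega^*(t))$ and $f(t,\cdot,\omega^*(t),v^i)$ have Fr\'echet derivatives that are Lipschitz continuous on bounded sets, uniformly in $t$. Let $\beta$ be obtained from $\alpha^*$ by Algorithm~\ref{alg}. Then
\[
|\EE J(\omega^*,\beta)-J(\omega^*,\alpha^*)|\le c\,(\dt^{\kappa}+\Theta),
\]
with $c$ independent of the grid, in each of the following cases.
\begin{itemize}
\item[(i)] $\kappa=1+\vartheta$, if the functions $q_{ab}(t)=\partial_yf_{ab}(t,y^*(t))\,g_{ab}(t)$ also satisfy \eqref{eq:H2}. For $\vartheta=0$ this is no restriction.
\item[(ii)] $\kappa=\min\{2,1+2\vartheta\}$, if the functions $f_{ab}$ do not depend on $y$.
\end{itemize}
\end{theorem}

So for smooth data and cellwise constant $\alpha^*$, the first order cost estimate needs no time regularity at all, and with one derivative it improves to second order.

The factor $N^2$ in \eqref{eq:main} also occurs in \cite{HS}, whose constants are sums over the modes. The best bounds for the integrated difference \cite{Tij,ZRS} reduce it to $N$ when $\vartheta=1$. For the cost and for the state at a fixed time, a second rounding gives at most $\sqrt N$.

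\begin{theorem}\label{thm:N}
In the setting of Theorem~\ref{thm:main}, let $X$ be a Hilbert space and $p=2$. There is a random binary control $\beta$, constant on the cells and with a law depending only on $\alpha$ and the grid, such that
\begin{multline*}
\sup_{t\in[0,t_f]}\EE\|z(t)-y^*(t)\|+\EE|J(\omega,\beta)-J(\omega^*,\alpha^*)|\\
\le c\,(1+M+C)\,(N^{\gamma-1/2}\dt^\gamma+\Theta+\sigma).
\end{multline*}
\end{theorem}

We prepare the proofs with two lemmas about a single sweep. Number its exchanges by $\nu$, with data $k_\nu$, $j_\nu$, $\delta_\nu$, and put
\[
\varphi_\nu=\chi_{k_\nu}-\chi_{j_\nu},\qquad S_\nu=[t_{k_\nu-1},t_{j_\nu}],\qquad w=\sum_\nu\delta_\nu\varphi_\nu,\qquad W(t)=\int_0^tw\,ds.
\]
The sweep adds $w\,(e_a-e_b)$ to the current control. The indices $k_\nu$ and $j_\nu$ are known before $\delta_\nu$ is drawn. We write $\Delta_\nu H$ for the increment of a function $H$ over $S_\nu$. The first lemma says that exchanges rarely move much mass over a long distance.

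\begin{lemma}\label{lem:sweep}
We have $|\delta_\nu|\le\dt$, $|w|\le1$ and $|W|\le2\dt$, also if the sweep is interrupted. If $H$ is nondecreasing on $[0,t_f]$, $\lambda\in[0,1]$ and $0\le s<s'\le t_f$, then
\begin{equation}\label{eq:sum}
\Bigl\|\sum_{\nu:\,S_\nu\cap(s,s')\ne\emptyset}|\delta_\nu|(\Delta_\nu H)^\lambda\Bigr\|_2\le13\,\bigl(\dt\,(H(t_f)-H(0))\bigr)^\lambda(s'-s+\dt)^{1-\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
We condition on the start of the sweep, which fixes the classes. In class $\eta$ we have $|\delta_\nu|\le\eta$, and $|\delta_\nu|\le|I_{j_\nu}|$ if $j_\nu\le n$. After an exchange, at most one cell of the class with index $\le j_\nu$ is open. Hence each cell occurs at most once as $j_\nu$. The bound $|w|\le1$ holds because $w$ is a difference of two functions with values in $[0,1]$.

Fix $m\le n$ and a class $\eta$, and call an exchange of this class \emph{crossing} if $k_\nu\le m<j_\nu$. At a crossing exchange, $k=k_\nu$ is the only open cell of the class with index $\le m$. So the crossing exchanges are consecutive, share the same $k$, and continue until $k$ is closed. Their partial sums $\sum\delta_\nu$ are differences of two values of $x_{a,k}\in[0,\eta]$. Since $W(t_m)=\sum_{k_\nu\le m<j_\nu}\delta_\nu$, summing over the classes gives $|W(t_m)|\le2\dt$. Between grid points $W$ is affine.

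Let $\EE'$ and $\PP'$ be conditional on the past of a crossing exchange. We have
\[
\EE'|\delta|=\frac{2\delta^+\delta^-}{\delta^++\delta^-}=2\delta^+\PP'(\delta=\delta^+)=2\delta^-\PP'(\delta=-\delta^-),\qquad\EE'\delta^2=\delta^+\delta^-.
\]
If one of the two outcomes closes $k$, then $\EE'|\delta|\le2\eta\,\PP'(k\text{ is closed})$. Otherwise $\delta^++\delta^-=x_{a,j}+x_{b,j}>\eta/2$, and so $\EE'|\delta|\le(4/\eta)\,\EE'\delta^2$. Now $k$ is closed only once, and $x_{a,k}$ is a martingale in $[0,\eta]$, whose variance is at most $\eta^2/4$. Therefore, given any past, the expected sum of $|\delta_\nu|$ over the remaining crossing exchanges is at most $2\eta+\eta=3\eta$. The total sum $R$ over all crossing exchanges thus satisfies
\[
\EE R^2=\EE\sum_\nu|\delta_\nu|\Bigl(|\delta_\nu|+2\sum_{\nu'>\nu}|\delta_{\nu'}|\Bigr)\le7\eta\,\EE R\le21\eta^2.
\]
We add the exchange with $j_\nu=m$, if there is one, and sum over the classes. This gives
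\[
\|\Phi_m\|_2\le12\dt\qquad\text{for}\qquad\Phi_m=\sum_{\nu:\,k_\nu\le m\le j_\nu}|\delta_\nu|.
\]

It follows that $Q=\sum_\nu|\delta_\nu|\Delta_\nu H=\sum_m\Phi_m\,(H(t_m)-H(t_{m-1}))$ satisfies $\|Q\|_2\le12\dt\,(H(t_f)-H(0))$. Let $P$ be the sum in \eqref{eq:sum} for $\lambda=0$, and let $m\le m'$ be the first and the last cell meeting $(s,s')$. The exchanges in $P$ have $k_\nu\le m'$ and $j_\nu\ge m$. Those with $j_\nu\ge m'$ are counted in $\Phi_{m'}$. The others contribute at most $\sum_{m\le j<m'}|I_j|\le s'-s+\dt$. Hence $\|P\|_2\le13(s'-s+\dt)$. By H\"older's inequality the sum in \eqref{eq:sum} is at most $Q^\lambda P^{1-\lambda}$, whose norm is at most $\|Q\|_2^\lambda\|P\|_2^{1-\lambda}$.
\end{proof}

The second lemma replaces the integration by parts in \cite{HS}.

\begin{lemma}\label{lem:conv}
Let $X$ have martingale type $p$.
\begin{itemize}
\item[(a)] Let $\vartheta\le1/p$ and $s<s'$. Let $G\colon[0,t_f]\to X$ be strongly measurable, constant on $[0,s]$ and zero on $[s',t_f]$. Suppose that $\|G(\tau')-G(\tau)\|\le C(H(\tau')-H(\tau))^\vartheta$ for $\tau\le\tau'$, with $H$ nondecreasing. Then
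\[
\Bigl\|\int_0^{t_f}Gw\,d\tau\Bigr\|_{2p}\le13\,c_XC\,\dt^\gamma\,(H(t_f)-H(0))^\vartheta(s'-s+\dt)^{1/p-\vartheta}.
\]
\item[(b)] Let $g$ be strongly measurable with $\|g\|\le2M$, and let it satisfy \eqref{eq:H2}. Then $Y=\sup_t\|(T*wg)(t)\|$ satisfies $\EE Y\le c(M+C)\dt^\gamma$. Moreover, $Y\le c(M+C)\dt^\vartheta$ for every outcome, also if the sweep is interrupted.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The integral is the sum of the martingale differences $\delta_\nu\int G\varphi_\nu$. The vector $\int G\varphi_\nu$ is a difference of two averages of $G$ over parts of $S_\nu$. For $j_\nu=n+1$ the second average is replaced by $G(t_f)=0$. So its norm is at most $C(\Delta_\nu H)^\vartheta$, and it vanishes if $S_\nu$ misses $(s,s')$. Now apply \eqref{eq:type}, the bound $|\delta_\nu|^p\le\dt^{p-1}|\delta_\nu|$, and \eqref{eq:sum} with $\lambda=p\vartheta$.

(b) Put $Z(t)=(T*wg)(t)-W(t)g(t)$. Since $\|Wg\|\le4M\dt$, it suffices to estimate $Z$. For $s\le s'$ let $Z(s,s')=Z(s')-T(s'-s)Z(s)$. Then $Z(0,t)=Z(t)$ and
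\begin{equation}\label{eq:cocycle}
Z(s,s'')=Z(s',s'')+T(s''-s')Z(s,s'),\qquad s\le s'\le s''.
\end{equation}
Let $\pi$ be the projection of $[0,t_f]$ onto $[s,s']$. Splitting the integral at $s$ and $s'$ shows that
\[
Z(s,s')=\int_0^{t_f}Gw\,d\tau,\qquad G(\tau)=T(s'-\pi(\tau))g(\pi(\tau))-g(s').
\]
This $G$ is of the form considered in (a), with $H=F\circ\pi$. Its norm is at most $C(F(s')-F(s))^\vartheta$, so $|W(s)|\le2\dt$ and $|w|\le1$ give
\begin{equation}\label{eq:short}
\|Z(s,s')\|\le3C\dt\,(F(s')-F(s))^\vartheta\qquad\text{if }s'-s\le\dt.
\end{equation}
Let $K=\lceil t_f/\dt\rceil\le2t_f/\dt$ and divide $[0,t]$ into $K$ equal parts. Then \eqref{eq:cocycle}, \eqref{eq:short} and H\"older's inequality yield $\|Z(t)\|\le3\uM C\dt\,K^{1-\vartheta}$. This proves the bound for every outcome.

For the bound in expectation we may assume $\vartheta\le1/p$, since lowering $\vartheta$ to $1/p$ does not change $\gamma$. Put $s_m=mt_f/K$ and $\Psi_m=F(s_m)+3s_m$. As $t_f/K\ge\dt/2$, part (a) gives
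\[
\|Z(s_l,s_m)\|_{2p}\le D\,(\Psi_m-\Psi_l)^{1/p},\qquad D=13\,c_XC\,\dt^\gamma.
\]
Let $Y_{l,m}=\max_{l\le i\le m}\|Z(s_l,s_i)\|$ and $c_0=\uM/(1-2^{-1/(2p)})$. We show by induction on $m-l$ that
\[
\|Y_{l,m}\|_{2p}\le c_0D\,(\Psi_m-\Psi_l)^{1/p}.
\]
The case $m=l$ is trivial. Otherwise let $\Delta=\Psi_m-\Psi_l$, and let $i\in(l,m]$ be the first index with $\Psi_i-\Psi_l>\Delta/2$. Both $\Psi_{i-1}-\Psi_l$ and $\Psi_m-\Psi_i$ are at most $\Delta/2$. By \eqref{eq:cocycle},
\[
Y_{l,m}\le\max\{Y_{l,i-1},Y_{i,m}\}+\uM\|Z(s_l,s_i)\|.
\]
Therefore
\[
\|Y_{l,m}\|_{2p}\le2^{1/(2p)}c_0D(\Delta/2)^{1/p}+\uM D\Delta^{1/p}=c_0D\Delta^{1/p},
\]
as claimed. Finally, $\sup_t\|Z(t)\|\le\uM Y_{0,K}+3C\dt$ by \eqref{eq:cocycle} and \eqref{eq:short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $[\omega,\alpha']$ be any relaxed control, with state $y'$, and put $r=T*\sum_i(\alpha_i'-\alpha_i^*)g_i$. Subtracting the two mild formulations gives
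\[
y'-y^*=r+T*\sum_i\alpha_i'\bigl(f(\cdot,y',\omega,v^i)-g_i\bigr).
\]
By \Hy1 and Gronwall's lemma,
\begin{equation}\label{eq:gronwall}
\|y'(t)-y^*(t)\|\le\|r(t)\|+c\int_0^t\|r(s)\|\,ds+c\,\|\omega-\omega^*\|_{L^1}.
\end{equation}
We take $\alpha'=\beta$ and split $r$ according to
\[
\beta-\alpha^*=(\beta-\bar\alpha)+(\bar\alpha-\bar\alpha^*)+(\bar\alpha^*-\alpha^*).
\]
The first part of $r$ is $\sum_{a<b}T*w_{ab}g_{ab}$, where $w_{ab}$ is the function $w$ of the sweep $(a,b)$. Each term is estimated by Lemma~\ref{lem:conv}(b). The second part is at most $\uM M\sigma$, because averaging does not increase the $L^1$-norm.

In the third part, which we call $r_0$, we may replace $g_i$ by $g_{iN}$, since the components of $\bar\alpha^*-\alpha^*$ sum to zero. These components have mean zero on each cell. On a cell with $t_j\le t$ we can therefore subtract the constant $T(t-t_j)g_{iN}(t_j)$ from $T(t-s)g_{iN}(s)$. By \eqref{eq:H2} the cell then contributes at most $C\theta_j(F(t_j)-F(t_{j-1}))^\vartheta$. Thus
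\begin{equation}\label{eq:avg}
\|r_0(t_f)\|\le C\Theta,\qquad\|r_0(t)\|\le C\Theta+2\uM M\theta_j\quad\text{for }t\in I_j.
\end{equation}
Since $\theta_j\le2\dt$, this proves both estimates for the state. The estimates for the cost follow from \Hy1.
\end{proof}

The next two proofs use the following truncation. For a bounded $g$ satisfying \eqref{eq:H2} and a fixed $t$, define
\[
G^t(s)=T(t-s)g(s),\quad F^t(s)=F(s)\quad\text{for }s<t,
\]
and $G^t(s)=0$, $F^t(s)=2$ for $s\ge t$. Then $G^t(t_f)=0$, $(T*\varphi g)(t)=\int_0^{t_f}G^t\varphi\,ds$ for scalar $\varphi$, and
\begin{equation}\label{eq:trunc}
\|G^t(s')-G^t(s)\|\le(C+\uM\sup\|g\|)\,(F^t(s')-F^t(s))^\vartheta,\qquad s\le s'.
\end{equation}
Suppose that $\varphi$ is supported in $S_\nu$, that $\|\varphi\|_{L^1}\le2$, and that $\int\varphi=0$ unless $j_\nu=n+1$. Subtracting $G^t(t_{j_\nu})$ under the integral then gives
\begin{equation}\label{eq:dipole}
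\|(T*\varphi g)(t)\|\le c\,(\Delta_\nu F^t)^\vartheta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We suppress $\omega^*$. All constants are independent of the grid and of the outcome. By \eqref{eq:gronwall}, all states lie in a fixed ball. Let $\mu$ be Lebesgue measure on $[0,t_f]$ plus a unit mass at $t_f$. From \eqref{eq:gronwall} and \eqref{eq:avg} we get
\[
|J(\bar\alpha^*)-J(\alpha^*)|\le c\,\|r_0\|_{L^1(\mu)}\le c\,\Theta.
\]
It remains to add up the expected changes of $J$ during the exchanges.

Consider an exchange $\nu$ of the sweep $(a,b)$, and write $\delta=\delta_\nu$, $\varphi=\varphi_\nu$. It changes the current control $\alpha'$ to $\alpha'+\delta\varphi(e_a-e_b)$, the state $y$ to $y+d$, and the cost by an amount $\Delta J$. With $\bar f(t,\cdot)=\sum_i\alpha_i'(t)f(t,\cdot,v^i)$ we have
\begin{equation}\label{eq:d}
d=T*\bigl(\bar f(\cdot,y+d)-\bar f(\cdot,y)+\delta\varphi f_{ab}(\cdot,y+d)\bigr).
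\end{equation}
Gronwall's lemma gives $\sup\|d\|\le c|\delta|$ and
\begin{equation}\label{eq:dL2}
\|d\|_{L^2(\mu)}\le c\,|\delta|\,\bigl\|T*\varphi f_{ab}(\cdot,y+d)\bigr\|_{L^2(\mu)}.
\end{equation}
For $h\in L^1(0,t_f;X)$ let $\xi$ solve $\xi=T*(\partial_y\bar f(\cdot,y)\xi+h)$, and put
\[
\Lambda(h)=\phi'(y(t_f))\xi(t_f)+\int_0^{t_f}\partial_y\psi(y(t))\xi(t)\,dt.
\]
The linear functional $\Lambda$ is known before $\delta$ is drawn. By Gronwall's lemma, $|\Lambda(h)|\le c\|T*h\|_{L^1(\mu)}\le c\|h\|_{L^1}$. Taylor expansion of $\bar f$ in \eqref{eq:d}, and of $\phi$ and $\psi$, yields
\begin{equation}\label{eq:taylor}
\Delta J=\delta\,\Lambda\bigl(\varphi f_{ab}(\cdot,y+d)\bigr)+O\bigl(\|d\|_{L^2(\mu)}^2\bigr).
\end{equation}

In case (ii), $f_{ab}(\cdot,y+d)=g_{ab}$, so the first term in \eqref{eq:taylor} has mean zero. For each $t$, \eqref{eq:dipole} and \eqref{eq:sum} with $H=F^t$ and $\lambda=\min\{1,2\vartheta\}$ give
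\[
\EE\sum_\nu\delta_\nu^2\,\|(T*\varphi_\nu g_{ab})(t)\|^2\le c\,\dt\,\EE\sum_\nu|\delta_\nu|(\Delta_\nu F^t)^\lambda\le c\,\dt^{1+\lambda}.
\]
We integrate with respect to $\mu$, use \eqref{eq:dL2}, and sum over the sweeps. This proves (ii).

In case (i), put $R_\nu=\dt^\vartheta+|S_\nu|+(\Delta_\nu F^{t_f})^\vartheta$. For $t\notin S_\nu$ we have $\Delta_\nu F^t\le\Delta_\nu F^{t_f}$. Hence the function in \eqref{eq:dipole}, and its square, have $\mu$-integrals at most $cR_\nu$. Both $y$ and $y+d$ lie within $c\dt^\vartheta$ of $y^*$, uniformly in $t$. This follows from \eqref{eq:gronwall}, \eqref{eq:avg}, \eqref{eq:Theta} and Lemma~\ref{lem:conv}(b) for interrupted sweeps. Consequently $f_{ab}(\cdot,y+d)=g_{ab}+O(\dt^\vartheta)$, and \eqref{eq:dL2} gives
\[
\|d\|_{L^2(\mu)}^2\le c\,\delta^2R_\nu.
\]
Let $\zeta(t)=\int_0^t\varphi\,ds\in[0,1]$. Since $d$ vanishes before $S_\nu$, \eqref{eq:d} and \eqref{eq:H2} show that $d(t)=\delta\zeta(t)g_{ab}(t)+O(|\delta|R_\nu)$ for $t\in S_\nu$. On $S_\nu$ we therefore have
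\begin{align*}
f_{ab}(\cdot,y+d)&=f_{ab}(\cdot,y)+\partial_yf_{ab}(\cdot,y^*)\,d+O(\dt^\vartheta|\delta|)\\
&=f_{ab}(\cdot,y)+\delta\zeta q_{ab}+O(|\delta|R_\nu).
\end{align*}
Inserting this into \eqref{eq:taylor}, we obtain
\[
\Delta J=\delta\,\Lambda(\varphi f_{ab}(\cdot,y))+\delta^2\Lambda(\varphi\zeta q_{ab})+O(\delta^2R_\nu).
\]
The first term has mean zero. If $j_\nu\le n$, then $\int\varphi\zeta=\zeta(t_f)^2/2=0$. So \eqref{eq:dipole} applies to $\varphi\zeta$ and $q_{ab}$, and the second term is $O(\delta^2R_\nu)$ as well. Finally, we apply \eqref{eq:sum} to the three terms of $R_\nu$, with $\lambda=0$, with $H(t)=t$ and $\lambda=1$, and with $H=F^{t_f}$ and $\lambda=\vartheta$. This gives
\[
\EE\sum_\nu\delta_\nu^2R_\nu\le\dt\,\EE\sum_\nu|\delta_\nu|R_\nu\le c\,\dt^{1+\vartheta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
We start again from $x_{i,j}=\int_{I_j}\alpha_i\,dt$ and call column $j$ \emph{fractional} if it has at least two positive entries. The rounding proceeds in stages $m=1,\ldots,n+1$. In stage $m\le n$ we repeat the following step as long as $K\ge2N$ of the columns $1,\ldots,m$ are fractional.

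Let $\mathcal E$ be the set of positive entries in these columns, so that $|\mathcal E|\ge2K$. Let $\mathcal W\subset\RR^{\mathcal E}$ be the space of arrays with zero row and column sums. Then $\dim\mathcal W\ge|\mathcal E|-K-N\ge|\mathcal E|/4$. As in \cite{BG,Ban}, there is a matrix $Q\succeq0$ with trace one and range in $\mathcal W$ such that $Q\preceq4\diag Q$. Indeed, for $Y\succ0$ the matrix $(\diag Y)^{-1/2}Y(\diag Y)^{-1/2}$ has trace $|\mathcal E|$. So every subspace of dimension at least $|\mathcal E|/4$ contains a vector with Rayleigh quotient at most $4$. Hence some unit vector $u\in\mathcal W$ satisfies $\langle Y,uu^\top-4\diag(uu^\top)\rangle\le0$. This extends to $Y\succeq0$ by compactness, and the minimax theorem gives $Q$.

Write $Q=\sum_l\lambda_lu_lu_l^\top$ with $\lambda_l>0$ and $0\ne u_l\in\mathcal W$. Let $[-\delta_l^-,\delta_l^+]$ be the interval of all $\delta$ with $x+\delta u_l\ge0$. Choose $l$ with probability proportional to $\lambda_l/(\delta_l^+\delta_l^-)$, draw $\delta\in\{\delta_l^+,-\delta_l^-\}$ with mean zero, and add $\xi=\delta u_l$ to $x$. The covariance of $\xi$ is a multiple of $Q$. Each step removes a positive entry, so the stage ends.

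In stage $n+1$ we treat the remaining fractional columns one at a time, replacing column $j$ by $|I_j|e_i$ with probability $x_{i,j}/|I_j|$. The covariance of such a step $\xi$ is diagonally dominant. So in all stages $\xi$ has conditional mean zero, and its conditional covariance is at most four times its diagonal. Since Gram matrices are positive semidefinite, all vectors $h_{i,j}\in X$ satisfy
\begin{equation}\label{eq:subiso}
\EE\Bigl\|\sum_{i,j}\xi_{i,j}h_{i,j}\Bigr\|^2\le4\sum_{i,j}\|h_{i,j}\|^2\,\EE\xi_{i,j}^2.
\end{equation}
At the end, $\beta_i=\sum_jx_{i,j}\chi_j$ is binary.

Let $V_{j,m}$ be the expected sum of $\sum_i\xi_{i,j}^2$ over the steps of stage $m$. Column $j$ is a martingale with Euclidean norm at most $|I_j|$. At the start of stage $l\le n$, at most $2N$ of the columns $1,\ldots,l$ are fractional, and the others among them never change again. Therefore
\[
\sum_{j,m}V_{j,m}\le t_f\dt,\qquad\sum_{j\le l\le m}V_{j,m}\le2N\dt^2\quad\text{for each }l\le n.
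\]
The second bound implies $\sum_{j\le m}V_{j,m}\,(F^t(t_m)-F^t(t_{j-1}))\le4N\dt^2$.

In estimating the rounding error we may assume $\vartheta\le1/2$. Fix $t$, and let $G_i^t$ be the truncation belonging to $g_{iN}$. A step of stage $m$ changes $(T*\sum_{i,j}x_{i,j}\chi_jg_i)(t)$ by $\sum_{i,j}\xi_{i,j}h_{i,j}$, where
\[
h_{i,j}=\int_0^{t_f}\bigl(G_i^t(s)-G_i^t(t_m)\bigr)\chi_j(s)\,ds.
\]
Here we used that the column sums of $\xi$ vanish, that its row sums vanish for $m\le n$, and that $G_i^t(t_{n+1})=0$. Orthogonality of martingale differences, \eqref{eq:subiso}, \eqref{eq:trunc} and H\"older's inequality now give
\begin{align*}
\EE\Bigl\|\Bigl(T*\sum_i(\beta_i-\bar\alpha_i)g_i\Bigr)(t)\Bigr\|^2
&\le c(M+C)^2\sum_{j\le m}V_{j,m}\bigl(F^t(t_m)-F^t(t_{j-1})\bigr)^{2\vartheta}\\
&\le c(M+C)^2(4N\dt^2)^{2\vartheta}(t_f\dt)^{1-2\vartheta}.
\end{align*}
We use this in place of Lemma~\ref{lem:conv}(b) in the proof of Theorem~\ref{thm:main} and take expectations in \eqref{eq:gronwall}.
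\end{proof}

\begin{remark}\label{rem:HS}
Hypothesis (H$_2$) of \cite{HS} requires that $g_i$ and $s\mapsto T(t-s)g_i(s)$ be piecewise $H^1$, the latter with a uniformly bounded derivative for $s<t$. Together with \Hy3 it implies \Ht1. One takes for $F(t)$ a multiple of $t+\#\{\tau<t\}+\#\{\tau\le t\}$, where $\tau$ runs through the finitely many break points of the $g_i$. The stability hypothesis (H$_4$) of \cite{HS} serves to show that $\sigma=O(\varepsilon)$ for $\varepsilon$-accurate optimal solutions. So the case $\vartheta=1$ of Theorem~\ref{thm:main} gives the estimates $O(\varepsilon+\dt)$ of \cite{HS} for every outcome of Algorithm~\ref{alg}, in every Banach space.
\end{remark}

To check \Ht\vartheta{} it suffices that each $g_{ab}$ has finite $1/\vartheta$-variation and that $\|T(\tau)g_{ab}(s)-g_{ab}(s)\|\le c\tau^\vartheta$. The second condition holds if $g_{ab}$ is bounded in the interpolation space $(X,D(A))_{\vartheta,\infty}$. Only differences of modes enter, so a nonlinearity common to all modes needs no regularity beyond \Hy1. If $\omega=\omega^*$, all states lie in one ball. Then $\phi$ and $\psi$ need only be Lipschitz continuous in the state on that ball, which admits quadratic costs.

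For equations with smoothing, the following variant is useful.

\begin{proposition}\label{prop:weak}
Let $\alpha^*$ be constant on the cells, and allow the function $F$ in \Ht\vartheta{} to depend on $t$, with $C$ fixed. Then Theorems~\ref{thm:smooth}(ii) and \ref{thm:N} hold with $\Theta=0$. So does \eqref{eq:main}, with $\sup_t\EE$ in place of $\EE\sup_t$.
\end{proposition}

\begin{proof}
Here $r_0=0$. Apart from the estimate of $r_0$, the proofs of Theorems~\ref{thm:smooth}(ii) and \ref{thm:N} use \Ht\vartheta{} only through \eqref{eq:trunc}, for one $t$ at a time. For \eqref{eq:main}, lower $\vartheta$ to $1/p$ if necessary, apply Lemma~\ref{lem:conv}(a) to $G^t$ with $s=0$ and $s'=t_f$, and take expectations in \eqref{eq:gronwall}.
\end{proof}

\section{Combinatorial Constraints}\label{sec:comb}

Suppose now that the integer control may switch at most $n$ times. In \cite{HS}, following \cite{SJK}, the error under such constraints is bounded in terms of the value of an auxiliary integer program. Theorem~\ref{thm:main} gives a bound in terms of $n$ alone.

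\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, let $\alpha^*$ have finite $2$-variation. Then for every $n\ge1$ there is a binary control with at most $n$ switches whose state and cost differ from those of $[\omega^*,\alpha^*]$ by $O(n^{-\gamma})$.
\end{corollary}

\begin{proof}
Round $\alpha^*$ on the uniform grid with $n$ cells. By \eqref{eq:Theta} with $\rho=1/2$ we have $\Theta=O(n^{-\gamma})$. By Markov's inequality, a run of Algorithm~\ref{alg} satisfies twice the bound \eqref{eq:main} with probability at least $1/2$.
\end{proof}

We now show that no method does better, even if it knows the equation and chooses the switching times freely. Let $t_f=1$, $1\le p\le2$, $0<\vartheta\le1/p$ and $\gamma=\vartheta+1-1/p$. In $X=L^p(\RR;\ell^p_N)$ consider the transport equations
\begin{equation}\label{eq:transport}
\partial_tz_i+\partial_xz_i=\bigl(\beta_i(t)-\tfrac1N\bigr)B(x),\qquad z_i(0)=0,\qquad i=1,\ldots,N,
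\end{equation}
with $B(x)=x^{\gamma-1}1_{(0,1)}(x)$. The relaxed control $\alpha_i^*\equiv1/N$ has the state $y^*=0$, and $\Theta=0$ on every grid.

\begin{theorem}\label{thm:lower}
System \eqref{eq:transport} satisfies \Ht\vartheta{} and \Hy3 with constants independent of $N$. There is $c_\gamma>0$ such that every binary control with at most $n$ switches, $n\ge N$, satisfies
\[
\|z(1)\|_X\ge c_\gamma N^\vartheta n^{-\gamma}.
\]
\end{theorem}

\begin{proof}
By scaling, $\|(x-\tau)_+^{\gamma-1}-x_+^{\gamma-1}\|_{L^p(\RR)}=c\tau^\vartheta$ with $c<\infty$, where $x_+^{\gamma-1}=0$ for $x\le0$. The cut at $x=1$ adds $O(\tau^{1/p})$. Hence $\|B(\cdot-\tau)-B\|_{L^p}\le c\tau^\vartheta$ for $\tau\le1$, which gives \Ht\vartheta{} with $F(t)=t$. Hypothesis \Hy3 is clear.

Write $z_i$ for $z_i(1)$, and put $u_i(s)=\beta_i(1-s)-1/N$ and $U_i(x)=\int_0^xu_i\,ds$. For $0<x<1$ we have $z_i(x)=\int_0^x(x-s)^{\gamma-1}u_i(s)\,ds$. If $\gamma=1$, then $U_i=z_i$ on $(0,1)$. If $\gamma<1$, Abel's formula gives
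\[
U_i(x)=\frac{\sin\pi\gamma}{\pi}\int_0^x(x-s)^{-\gamma}z_i(s)\,ds,
\]
and $\|(x+\tau)_+^{-\gamma}-x_+^{-\gamma}\|_{L^1(\RR)}=2\tau^{1-\gamma}/(1-\gamma)$. In both cases
\begin{equation}\label{eq:abel}
\sum_i\int_0^{1-\tau}|U_i(x+\tau)-U_i(x)|\,dx\le c\,\tau^{1-\gamma}\sum_i\|z_i\|_{L^1(0,1)}\le c\,\tau^{1-\gamma}N^{1-1/p}\|z(1)\|_X.
\end{equation}
If $u$ switches $m(x)$ times in $(x,x+\tau)$, at least $N-1-m(x)$ modes are unused there. For each of them $|U_i(x+\tau)-U_i(x)|=\tau/N$. Since $\int m\,dx\le n\tau$, the left side of \eqref{eq:abel} is at least
\[
\frac\tau N\bigl((N-1)(1-\tau)-n\tau\bigr).
\]
For $\tau=(N-1)/(4n)$ this is at least $\tau/4$, and the claim follows.
\end{proof}

\begin{corollary}\label{cor:sharp}
For no $\vartheta\in[0,1]$ and $p\in[1,2]$ can the exponent $\gamma$ in Theorem~\ref{thm:main} or either exponent $\kappa$ in Theorem~\ref{thm:smooth} be increased, whichever binary control on the grid is used. For $\vartheta>0$, the power of $N$ in Theorem~\ref{thm:N} is optimal as well.
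\end{corollary}

\begin{proof}
We use uniform grids. In each example below, $\alpha_i^*\equiv1/N$ is optimal and has cost zero.

For $0<\vartheta\le1/p$, take \eqref{eq:transport} with $\psi=0$. The choice $\phi(z)=\|z\|$ settles Theorems~\ref{thm:main} and \ref{thm:N}. For $p=2$, the choice $\phi(z)=(1+\|z\|^2)^{1/2}-1$ gives a cost of at least $cn^{-1-2\vartheta}$, which settles Theorem~\ref{thm:smooth}(ii).

For $\vartheta>1/p$, take $A=0$, $X=\ell^p_N$, $\dot z_i=\beta_i-1/N$ and $z(0)=0$. Here \Ht1 holds. The argument above for $\gamma=1$, with $U_i$ replaced by $t\mapsto z_i(t)$, gives $\int_0^1\|z(t)\|\,dt\ge cN^{1/p}/n$. We use the same two cost functions as $\psi$, with $\phi=0$, and Jensen's inequality for the second. This also covers Theorem~\ref{thm:smooth}(i) for $\vartheta=1$.

For Theorem~\ref{thm:smooth}(i) with $0<\vartheta<1$, let $0<\epsilon<1-\vartheta$ and take $B$ as above with $\gamma=(1+\vartheta+\epsilon)/2$. Its translation modulus in $L^2(\RR)$ is $O(\tau^{(\vartheta+\epsilon)/2})$, so $B\in H^{\vartheta/2}(\RR)$. Put $B_\pm=(1-\partial_x^2)^{\pm\vartheta/4}B$. Then $B_+\in L^2$ and $B_-\in H^\vartheta$. In $L^2(\RR)\times\RR$ consider
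\[
\partial_tz_1+\partial_xz_1=vB_-,\qquad\dot z_2=v\langle B_+,z_1\rangle,\qquad z(0)=0,\qquad v\in\{1,-1\},
\]
with $J=z_2(1)$. Along $y^*=0$, the functions $g_{12}=(2B_-,0)$ and $q_{12}=(0,4\langle B_+,B_-\rangle)$ satisfy \eqref{eq:H2}. The function $\langle B_+,B_-(\cdot-\tau)\rangle=\langle B,B(\cdot-\tau)\rangle$ is even in $\tau$. Hence, for binary and for relaxed controls,
\[
J=\frac12\Bigl\|\int_0^1v(s)B(\cdot-1+s)\,ds\Bigr\|_{L^2}^2.
\]
Theorem~\ref{thm:lower} with $N=p=2$ gives $J\ge cn^{-1-\vartheta-\epsilon}$ for binary controls, and $\epsilon$ is arbitrarily small.

Finally, all these examples satisfy \Ht0. Letting $\vartheta\downarrow0$ settles the case $\vartheta=0$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The heat equation with lumped controls}

Let $A$ be self-adjoint and nonpositive on a Hilbert space $X$, for instance the Dirichlet Laplacian on $L^2(\Omega)$. Let $f(t,z,u,v^i)=uB_i$ with a scalar control $u$ and profiles $B_i\in X$, and let the cost be quadratic. This is the first example of \cite{HS}, where first order convergence is derived for $B_i\in D(A)$. That assumption excludes indicator functions of subdomains.

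We need no assumption on the profiles. For $B\in X$ and $s\le s'\le t$ we have $0\preceq T(t-s')-T(t-s)\preceq\mathrm{Id}$, and hence
\[
\|T(t-s')B-T(t-s)B\|^2\le\langle T(t-s')B,B\rangle-\langle T(t-s)B,B\rangle.
\]
Let $\omega^*$ have finite $2$-variation, and let $\alpha^*$ be constant on the cells. Then Proposition~\ref{prop:weak} applies with $\vartheta=1/2$. For $F$ we take a normalized sum of the functions $s\mapsto\langle T(t-s)B,B\rangle$, $B=B_a-B_b$, and of the squared $2$-variation of $\omega^*$ on $[0,s]$. We obtain
\[
\sup_t\EE\|z(t)-y^*(t)\|=O(\dt),\qquad|\EE J(\omega^*,\beta)-J(\omega^*,\alpha^*)|=O(\dt^2).
\]
The constants depend on $\omega^*$ only through its supremum and its $2$-variation. If $\omega^*$ is merely bounded, the case $\vartheta=0$ still gives first order for the cost.

\subsection{A periodic transport equation}\label{sec:periodic}

In $X=L^2(\RR/\mathbb Z)$, with $t_f=1$ and $0<\vartheta<1$, consider
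\[
\partial_tz+\partial_xz=v(t)B(x),\qquad z(0)=0,\qquad B(x)=\sum_{m\ge1}2^{-m\vartheta}\cos(2\pi2^mx),
\]
where $v\in\{1,-1\}$. Since $\|B(\cdot-\tau)-B\|^2\le c\sum_m4^{-m\vartheta}\min\{1,2^m\tau\}^2\le c\tau^{2\vartheta}$, hypothesis \Ht\vartheta{} holds. The Fourier coefficient of $z(1)$ at frequency $2^m$ is
\begin{equation}\label{eq:fourier}
2^{-m\vartheta-1}\int_0^1e^{2\pi\mathrm i2^ms}\,v(s)\,ds.
\end{equation}

First let $\alpha^*\equiv(\frac12,\frac12)$, so that $y^*=0$, and use the uniform grid with $2^{m+1}$ cells. Sum-up rounding produces the alternating control, which also minimizes the maximal integrated difference to $\alpha^*$. For this control the integral in \eqref{eq:fourier} has modulus $2/\pi$, so $\|z(1)\|\ge\dt^\vartheta/\pi$. For $\vartheta=1/2$ and $J=\|z(1)\|^2$, sum-up rounding therefore has at best order $1/2$ in the state and order $1$ in the cost. Algorithm~\ref{alg} has the orders $1$ and $2$. If the coefficients $2^{-m\vartheta}$ are replaced by $1/m$, the state error of sum-up rounding on these grids is at least $c/|\log\dt|$, whereas that of Algorithm~\ref{alg} is $O(\dt^{1/2})$.

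The same equation shows that $\Theta$ cannot be omitted from \eqref{eq:main}. Let $0<\rho<1$ and
\[
\alpha_1^*(t)-\alpha_2^*(t)=(2^\rho-1)\sum_{m\ge1}2^{-m\rho}\cos(2\pi2^mt).
\]
This control is H\"older continuous of order $\rho$, and it is optimal for the cost $\|z(1)-y^*(1)\|$. On the uniform grid with $2^m$ cells, \eqref{eq:fourier} vanishes for every cellwise constant control, binary or not. Hence $\|z(1)-y^*(1)\|\ge c\,\dt^{\vartheta+\rho}$, which matches \eqref{eq:Theta} for $\vartheta+\rho\le1$.

\section{Conclusions and Open Problems}\label{sec:final}

We have determined the optimal order of the rounding error for the whole range of regularity between boundedness and one time derivative, and for every martingale type of the state space. For smooth data we have also determined the optimal order of the loss in the cost. One algorithm attains all these orders on arbitrary grids. It uses $O(nN^2)$ exchanges and needs to know neither the equation nor its regularity.

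Some questions remain. The optimal dependence on $N$ is proved only in Hilbert spaces, for the cost and for the state at a fixed time. We do not know it for the supremum over time, nor in Theorem~\ref{thm:smooth}. Our method is randomized, and we have no deterministic method of comparable complexity with the same orders. We have not tested it numerically. Finally, boundary controls, which act through unbounded operators, are not covered.

\end{document}
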